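\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
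\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathop{}\mathopen{}\mathrm{d}}

\title{It\^o--Wentzell chain rule for flows of conditional laws\\ under an arbitrary filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an It\^o--Wentzell formula for a random field on the Wasserstein space, evaluated along the conditional laws of a square integrable c\`adl\`ag semimartingale given an arbitrary subfiltration. Neither the compatibility of the filtrations nor the summability of the jumps is required. The proof rests on an entropy estimate which is uniform over all subfiltrations. It uses a Dini condition on the second order derivative of the field, and this condition is sharp: for every non-Dini modulus, a quadratic functional with that regularity fails to be a semimartingale along a conditional law of Brownian motion. For compatible filtrations no modulus is needed, and we obtain the common noise formula for semimartingales with arbitrary jumps.
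\end{abstract}

\noindent{\bf AMS classification:} 60H05, 60G35, 60G57, 49N80.

\section{Introduction}

Consider a square integrable semimartingale $X$ in a filtration $\F$, a smaller filtration $\G$, and the flow of conditional laws $\mu_t:=\Lc(X_t|\Gc_t)\in\Pc_2(\R^d)$, $t\in[0,T]$. When $\G$ is trivial, the chain rule for $t\mapsto u(\mu_t)$ is due to Buckdahn, Li, Peng \& Rainer \cite{BLPR} and Chassagneux, Crisan \& Delarue \cite{CCD} for diffusions, and to Guo, Pham \& Wei \cite{GPW} and Talbi, Touzi \& Zhang \cite{TTZ} in the presence of jumps. A Brownian common noise is treated by Carmona \& Delarue \cite{CD}, and by dos Reis \& Platonov \cite{RP} when $u$ is a random field. Fadle, Talbi \& Touzi \cite{FTT} obtained the It\^o--Wentzell formula for general continuous semimartingales. For a deterministic map $u$, their result reads
\begin{equation}\label{eq:old}
\begin{split}
u(\mu_t)=u(\mu_0)+\E\Big[\int_0^t&\partial_x\delta_mu(\mu_s,X_s)\cdot\dd X_s+\tfrac12\partial_x^2\delta_mu(\mu_s,X_s):\dd[X]_s\\
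&+\tfrac12\partial^2_{x\hat x}\delta_m^2u(\mu_s,X_s,\hat X_s):\dd[X,\hat X]_s\,\Big|\,\Gc_T\Big],
\end{split}
\end{equation}
where $\delta_m$ is the functional linear derivative and $\hat X$ is a conditionally independent copy of $X$. Jumps were included by Guo \& Zhang \cite{GZ} for It\^o's formula, and by Liu \& Zhang \cite{LZ} and Talbi \& Touzi \cite{TT} for random fields. These three papers assume that $\sum_s|\Delta X_s|<\infty$. See also Bouchard, Tan \& Wang \cite{BTW} for a weak Dirichlet decomposition when $u$ is only of class $C^1$.

Formula \eqref{eq:old} and its extensions account for the motion of $X$, but not for what $\G$ learns about the past of $X$. They apply to $\mu$ under the \emph{compatibility} condition, also called immersion or hypothesis (H):
\begin{equation}\label{eq:H}
\Fc_t\ \mbox{and}\ \Gc_T\ \mbox{are conditionally independent given}\ \Gc_t,\quad\mbox{for all}\ t\le T.
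\end{equation}
This condition is assumed in \cite{GZ}. The papers \cite{FTT,TT} condition on $\Gc_T$ from the outset; we read them under \eqref{eq:H}, which makes their flow adapted and equal to $\mu$. Without \eqref{eq:H}, formula \eqref{eq:old} fails for $\mu$ even when $X$ is constant in time, since its right hand side then reduces to $u(\mu_0)$. To our knowledge, chain rules beyond \eqref{eq:H} are only available for particular dynamics, such as the filtering equations of a diffusion in Martini \cite{Ma}, and the Brownian measure-valued martingales of Cox, K\"allblad, Larsson \& Svaluto-Ferro \cite{CKLS}. The recent It\^o formula of Gu \& Zhang \cite{GuZ}, designed for problems where the filtration is the control, relies on a strengthening of \eqref{eq:H}.

Our purpose is to remove \eqref{eq:H}, and to determine how much regularity this costs. We obtain the following results.

\smallskip
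\noindent - The It\^o--Wentzell formula holds for \emph{every} subfiltration $\G$, every square integrable c\`adl\`ag semimartingale $X$, and random fields driven by any c\`adl\`ag $\G$-semimartingale (Theorem \ref{thm:IW}). We ask that the linear derivatives grow at most linearly in each space variable, and that $\delta_m^2U$ satisfy a Dini condition in $(x,\hat x)$.

\smallskip
\noindent - The Dini condition is exact (Theorem \ref{thm:sharp}). Let $\varpi$ be a concave modulus of continuity, and let $u(m)=\iint\kappa(x-\hat x)m(\dd x)m(\dd\hat x)$. Then $u(\mu)$ is a semimartingale for all $X$, all $\G$, and all $\kappa\in C_b^2(\R)$ such that $\kappa''$ has modulus $\varpi$, if and only if $\int_0^1\varpi(r)\frac{\dd r}r<\infty$. In particular, no semimartingale formula can hold for general $\G$ under the sole regularity assumed in \cite{FTT,GZ,TT}.

\smallskip
\noindent - Under \eqref{eq:H}, no modulus is needed and the formula takes the form \eqref{eq:old} (Corollary \ref{cor:common}). In contrast with \cite{GZ,LZ,TT}, the jumps need not be summable. In contrast with \cite{FTT,TT}, the processes driving the field need not be bounded, and their coefficients are only once differentiable in $m$.

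\smallskip
The difficulty is to control the second order terms $\sum_i\langle\delta_m^2u,(\mu_{t_i}-\mu_{t_{i-1}})^{\otimes2}\rangle$ of a Taylor expansion. Under \eqref{eq:H}, the pair $(X_{t_{i-1}},X_{t_i})$ provides a coupling of two consecutive measures. In general there is no such coupling, and we argue as follows.
\begin{itemize}
\item For a martingale of probability measures on a finite set, the expected relative entropies of consecutive terms form a telescopic sum. By Pinsker's inequality, this bounds the quadratic variation in total variation norm. This idea is classical in the theory of repeated games, see Neyman \cite{Ne}.
\item We apply it to the convolution $\rho_t$ of $\mu_t$ with a Gaussian density of width $r$. The Hessian of $-\log\rho_t$ is at most $r^{-2}$, so the motion of $X$ creates an amount $O(r^{-2})$ of entropy. Hence the quadratic variation of $r\rho$ in $\LL^1(\R^d)$ is bounded, uniformly in $r$ and in $\G$.
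\item We decompose $\delta_m^2u$ over the scales $r$. Each dyadic scale contributes an amount of order $\varpi(r)$, and the Dini condition allows us to add these contributions.
\end{itemize}
Once the integrals against $\mu$ and its bracket are constructed in this way, we obtain the formula by finite rank approximation, a technique used in \cite{CKLS,GPW,GZ,LZ}.

Section \ref{sec:not} introduces the function spaces. Section \ref{sec:int} proves the entropy estimate and constructs the integrals. Section \ref{sec:IW} contains the It\^o--Wentzell formula, with examples from common noise models and nonlinear filtering. Section \ref{sec:sharp} shows that the Dini condition is optimal. Two analytic lemmas are proved in Section \ref{sec:app}.

\section{Notations}\label{sec:not}

We fix $T>0$ and a complete probability space with two filtrations $\G\subset\F$ satisfying the usual conditions. The letter $C$ denotes a constant which may change from line to line. We write $A:B:=\Tr[A^\intercal B]$, $\langle f,\nu\rangle:=\int f\dd\nu$, $(f\otimes g)(x,\hat x):=f(x)g(\hat x)$, $\nu^{\otimes2}:=\nu\otimes\nu$, and
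$$v(x):=1+|x|.$$
For a c\`adl\`ag process $Y$, we denote by $\Delta Y_s$ its jump, by $|Y|_\TV$ its total variation on $[0,T]$, and by $\Delta_iY:=Y_{t_i}-Y_{t_{i-1}}$ its increments along a deterministic subdivision $(t_i)$. The covariation of two semimartingales is $[Y,Y']$, with continuous part $[Y,Y']^c$.

Convergence of semimartingales is understood in the topology of \'Emery \cite{Em}, which is complete and metrizable. Convergence $Y^n\to0$ in this topology implies that $\sup_t|Y^n_t|+[Y^n]_T\to0$ in probability. It is implied by the convergence of martingales in the Hardy space $H^1$, and by the convergence in probability of the total variation. We also recall that a predictable process with bounded paths is locally bounded, and that two stochastic integrals agree on any event on which their integrands agree, see \cite[Chapter VIII]{DM}.

The space $\Pc_2=\Pc_2(\R^d)$ carries the Wasserstein distance $\mathcal W_2$. The functional linear derivatives $\delta_mu(m)=\delta_mu(m,x)$ and $\delta^2_mu(m)=\delta_m^2u(m,x,\hat x)$ of a continuous map $u:\Pc_2\to\R$ are defined by
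\begin{align*}
u(m^1)-u(m^0)&=\int_0^1\langle\delta_mu(m^\lambda),m^1-m^0\rangle\dd\lambda,\qquad m^\lambda:=(1-\lambda)m^0+\lambda m^1,\\
\langle\delta_mu(m^1)-\delta_mu(m^0),\nu\rangle&=\int_0^1\langle\delta^2_mu(m^\lambda),\nu\otimes(m^1-m^0)\rangle\dd\lambda,
\end{align*}
for all $m^0,m^1\in\Pc_2$ and all differences $\nu$ of two elements of $\Pc_2$. We normalize $\delta_mu(m,0)=0$. Any version of $\delta^2_mu$ may be used.

First order derivatives will belong to one of the spaces $\Hc_p$, $p=1,2$, of maps $h\in C^2(\R^d)$ with
$$\|h\|_{\Hc_p}:=\sup\Big(\frac{|h|}{v^p}+\frac{|\partial_xh|}v+|\partial_x^2h|\Big)<\infty.$$
Second order derivatives will be \emph{kernels}, that is, continuous maps $k:\R^d\times\R^d\to\R$ such that $\|k\|_v:=\sup|k|/(v\otimes v)<\infty$. Let $\Kc_0$ be the space of kernels whose distributional derivative $\partial^2_{x\hat x}k$ is bounded and continuous, with norm $\|k\|_v+\sup|\partial^2_{x\hat x}k|$.

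To state the Dini condition, let $\varphi_r$ be the centered Gaussian density with covariance $r^2I_d$, let $P_r$ be the convolution with $\varphi_r$, and let $\Lap$ be the Laplacian. Set
$$D_r:=-2\Lap P_r\ \ \mbox{for}\ 0<r<1,\qquad D_1:=P_1,\qquad\ell(\dd r):=\dd r+\delta_1(\dd r)\ \ \mbox{on}\ (0,1].$$
Since $\frac{\dd}{\dd r}P_r^2=2r\Lap P_r^2$, we have Calder\'on's reproducing formula
\begin{equation}\label{eq:calderon}
P_\eps^2=\int_{[\eps,1]}rP_rD_r\,\ell(\dd r),\qquad0<\eps<1.
\end{equation}
We write $D_{r,q}k$ for the result of applying $D_r$ in $x$ and $D_q$ in $\hat x$. A \emph{gauge} is a Borel map $b:(0,1]^2\to[1,\infty)$ which is $\ell\otimes\ell$-integrable. Let $\Kc_b$ be the space of kernels with
$$\|k\|_{\Kc_b}:=\|k\|_v+\sup_{r,q}\frac{\|D_{r,q}k\|_v}{b(r,q)}<\infty.$$
As $|D_rh|\le C\|h\|_{\Hc_1}v$, we have
\begin{equation}\label{eq:tensor}
\|h\otimes h'\|_{\Kc_b}\le C\|h\|_{\Hc_1}\|h'\|_{\Hc_1}.
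\end{equation}
A \emph{modulus} is a continuous, concave, nondecreasing map $\varpi$ on $\R_+$ with $\varpi(0)=0$. A function $f$ has modulus $\varpi$ if $|f(y)-f(y')|\le\varpi(|y-y'|)$ for all $y,y'$.

\begin{lemma}\label{lem:dini}
Let $\varpi$ be a modulus. Each of the following sets of kernels is bounded in $\Kc_b$ for some gauge $b$.

\noindent{\rm(i)} If $\int_0^1\varpi(r)\frac{\dd r}r<\infty$: the kernels $k\in C^2(\R^{2d})$ with $\|k\|_v\le1$, whose Hessian is bounded by $1$ and has modulus $\varpi$.

\noindent{\rm(ii)} If $\int_0^1\varpi(r)|\log r|\frac{\dd r}r<\infty$: the kernels with $k(0,\cdot)=k(\cdot,0)=0$, such that $\partial^2_{x\hat x}k$ is bounded by $1$ and has modulus $\varpi$.
\end{lemma}

Let $E$ be one of the spaces $\Hc_1,\Hc_2,\Kc_0,\Kc_b$, and let $g_n,g\in E$. We say that $g_n\to g$ \emph{boundedly} in $E$ if $\sup_n\|g_n\|_E<\infty$ and $g_n\to g$ locally uniformly. For $E=\Hc_p$ we also require the locally uniform convergence of the first two derivatives, and for $E=\Kc_0$ that of the mixed derivative.

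A \emph{weight} is a continuous map $w\ge v$ such that $w/v\to\infty$ at infinity and $w(x+a)\le w(x)v(a)^2$ for all $x,a$. The sets $K_c:=\{m:\langle w^2,m\rangle\le c\}$ are then convex and compact in $\Pc_2$. Given a weight, we measure the size of a set $\Bc$ of kernels by
$$\Nc(\Bc):=\iint\sup_{k\in\Bc}\ \sup_{\R^{2d}}\frac{|D_{r,q}k|}{w\otimes w}\ \ell(\dd r)\ell(\dd q).$$
In the next statement, operators act on kernels in both variables, and a star denotes the adjoint action on measures.

\begin{lemma}\label{lem:approx}
There are operators $Q_nf=\sum_\alpha f(x^n_\alpha)\chi^n_\alpha$, where $(\chi^n_\alpha)_\alpha$ is a finite family of nonnegative $C_b^\infty$ functions with sum $1$, such that $R_{n,\eps}:=Q_nP_\eps$, $0<\eps\le1$, has the following properties.

\noindent{\rm(i)} On each of the spaces $E$, the operators $P_\eps$ are bounded uniformly in $\eps$, and for fixed $\eps$ the operators $R_{n,\eps}$ are bounded uniformly in $n$. If $g_n\to g$ boundedly and $\eps_n\to0$, then $R_{n,\eps}g_n\to P_\eps g$ and $P_{\eps_n}g_n\to g$ boundedly. For $E=\Hc_p$, the bound on $R_{n,\eps}$ is uniform in $(n,\eps)$, and $R_{n,\eps_n}g_n\to g$ boundedly.

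\noindent{\rm(ii)} For $m\in\Pc_2$, we have $R_{n,\eps}^*m\to P_\eps^*m$ as $n\to\infty$, and $P_\eps^*m\to m$ as $\eps\to0$. For every weight $w$, we have $R_{n,\eps}w^2+P_\eps w^2\le Cw^2$, uniformly in $(n,\eps)$.

\noindent{\rm(iii)} For every gauge and every weight, there is a sequence $\eps_n\to0$ such that $R_n:=R_{n,\eps_n}$ satisfies
$$\eta_n:=\Nc\big(\{R_nk-k:\ \|k\|_{\Kc_b}\le1\}\big)\longrightarrow0.$$
\end{lemma}

\section{Stochastic integration along the flow}\label{sec:int}

From now on, $X=X_0+M+A$ is an $\R^d$-valued c\`adl\`ag $\F$-semimartingale. Here $M$ is a martingale, $A$ is adapted with finite variation, $M_0=A_0=0$, and
\begin{equation}\label{eq:X}
\|X\|^2:=\E\big[|X_0|^2+|M_T|^2+|A|_\TV^2\big]<\infty.
\end{equation}
Then $X^*:=\sup_t|X_t|\in\LL^2$ and $\Tr[X]_T\in\LL^1$. By Yor \cite{Yo}, there is a $\G$-adapted process $\mu$ of probability measures, c\`adl\`ag for the weak topology, such that $\mu_\tau=\Lc(X_\tau|\Gc_\tau)$ for all finite $\G$-stopping times $\tau$.

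Choose $r_n\ge0$ with $r_{n+1}\ge r_n+1$ and $\E[(1+X^*)^2\one_{\{X^*>r_n\}}]\le2^{-n}$. The formula
$$w(x)^2:=v(x)^2\Big(1+\sum_n1\wedge(|x|-r_n)^+\Big)$$
defines a weight with $\E[\sup_tw(X_t)^2]<\infty$, which we fix. By Doob's inequalities,
$$Z:=\sup_t\langle w^2,\mu_t\rangle<\infty\ \ \mbox{a.s.},\qquad\E\Big[\sup_t\langle v,\mu_t\rangle^2\Big]\le C(1+\|X\|^2).$$
Thus $\mu$ stays in the compact set $K_Z$, and is c\`adl\`ag in $\Pc_2$.

Our first result is the estimate on which the whole construction rests. For a signed measure $\nu$, we set $|\nu|_r:=r\int w\,|\varphi_r*\nu|\dd x$.

\begin{theorem}\label{thm:entropy}
Let $0<r\le1$ and $\rho_t:=\varphi_r*\mu_t$. There is a constant $C_d$, depending only on $d$, such that for every subdivision of $[0,T]$:
$$r^2\sum_i\E\int\rho_{t_i}\log\frac{\rho_{t_i}}{\rho_{t_{i-1}}}\dd x+\E\Big[\frac1Z\sum_i|\Delta_i\mu|_r^2\Big]\le C_d\,(1+\|X\|^2).$$
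\end{theorem}

\begin{proof}
\emph{Step 1.} Set $V_t:=-\log\big((2\pi r^2)^{d/2}\rho_t\big)$. We claim that
\begin{equation}\label{eq:V}
0\le V_t(z)\le\int\frac{|z-x|^2}{2r^2}\mu_t(\dd x),\qquad|\partial V_t(z)|\le\int\frac{|z-x|}{r^2}\mu_t(\dd x),\qquad\partial^2V_t\le\frac{I_d}{r^2};
\end{equation}
see Polyanskiy \& Wu \cite{PW} for a gradient bound of this type. The first upper bound is Jensen's inequality. Let $\mu_t^z(\dd x):=\varphi_r(z-x)\mu_t(\dd x)/\rho_t(z)$. Differentiating, we get
$$\partial V_t(z)=r^{-2}\int(z-x)\mu^z_t(\dd x),\qquad\partial^2V_t(z)=r^{-2}I_d-r^{-4}\operatorname{Cov}(\mu_t^z).$$
This gives the third bound. Since $\varphi_r(z-x)$ is a decreasing function of $|z-x|$, these two quantities are negatively correlated under $\mu_t$. Hence $\int|z-x|\mu^z_t(\dd x)\le\int|z-x|\mu_t(\dd x)$, which gives the second bound.

\smallskip\noindent\emph{Step 2.} Let $G_t:=P_rV_t\ge0$. For $s\le t$, the function $G_s$ is $\Gc_t$-measurable, so that $\E\int V_s\rho_t\dd x=\E\langle G_s,\mu_t\rangle=\E[G_s(X_t)]$. This is finite by \eqref{eq:V}. Using $\partial^2G_s\le r^{-2}I_d$, we obtain
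\begin{align*}
\E\int\rho_t\log\frac{\rho_t}{\rho_s}\dd x&=\E\big[G_s(X_t)-G_t(X_t)\big]\\
&\le\E\Big[G_s(X_s)-G_t(X_t)+\partial G_s(X_s)\cdot(X_t-X_s)+\frac{|X_t-X_s|^2}{2r^2}\Big].
\end{align*}
The variable $\partial G_s(X_s)$ is $\Fc_s$-measurable, and is bounded by $r^{-2}\Theta$, where $\Theta:=\sqrt d+X^*+\sup_t\langle v,\mu_t\rangle\in\LL^2$. It is therefore orthogonal to $M_t-M_s$. Summing over the subdivision,
$$r^2\sum_i\E\int\rho_{t_i}\log\frac{\rho_{t_i}}{\rho_{t_{i-1}}}\dd x\le r^2\E[G_0(X_0)]+\E\big[\Theta|A|_\TV+|M_T|^2+|A|_\TV^2\big].$$
As $r^2\E[G_0(X_0)]\le\frac d2+\E|X_0|^2$ by \eqref{eq:V}, this bounds the first term of the statement.

\smallskip\noindent\emph{Step 3.} For positive probability densities $\rho,\rho'$, we have $\int(\sqrt{\rho'}-\sqrt\rho)^2\le\int\rho'\log(\rho'/\rho)$. By the Cauchy--Schwarz inequality,
$$\Big(\int w|\rho'-\rho|\Big)^2\le2\int w^2(\rho+\rho')\ \int\rho'\log\frac{\rho'}\rho.$$
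Since $\int w^2\rho_t\le Z\int v^4\varphi_r\le C_dZ$, the bound on the second term follows.
\end{proof}

We now turn to the integrals. We treat the following two settings together.

\begin{assumption}\label{ass:setting}
One of the following holds.

\noindent{\rm(A)} The subfiltration $\G$ is arbitrary, and $(\Hc,\Kc):=(\Hc_1,\Kc_b)$ for some gauge $b$.

\noindent{\rm(B)} Condition \eqref{eq:H} holds, and there is an $\F$-semimartingale $\hat X$ satisfying \eqref{eq:X} such that $X$ and $\hat X$ are i.i.d.\ given $\Gc_T$. In this case $(\Hc,\Kc):=(\Hc_2,\Kc_0)$, and $\E^0:=\E[\,\cdot\,|\Gc_T]$.
\end{assumption}

The existence of $\hat X$ is discussed in Remark \ref{rem:copy}. Let $\HH$ be the set of $\G$-predictable $\Hc$-valued processes $h$ with $\sup_s\|h_s\|_\Hc<\infty$ a.s. Let $\KK$ be the set of $\G$-progressive $\Kc$-valued processes $k$ with $\sup_s\|k_s\|_\Kc<\infty$ a.s. Measurability is understood for each fixed value of the space variables. Such a process is \emph{bounded} if its norm is bounded by a constant. We write $h^n\to h$ in $\HH$ if, almost surely, $\sup_{n,s}\|h^n_s\|_\Hc<\infty$ and $h^n_s\to h_s$ boundedly for all $s$. Convergence in $\KK$ is defined in the same way.

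For $h\in\HH$, we introduce the $\F$-semimartingales
\begin{align*}
\Mc_t(h)&:=\int_0^t\partial_xh_s(X_{s-})\cdot\dd M_s,\\
\Ac_t(h)&:=\int_0^t\partial_xh_s(X_{s-})\cdot\dd A_s+\frac12\int_0^t\partial_x^2h_s(X_{s-}):\dd[X]^c_s\\
&\qquad+\sum_{s\le t}\big\{h_s(X_s)-h_s(X_{s-})-\partial_xh_s(X_{s-})\cdot\Delta X_s\big\}.
\end{align*}
If $h$ is bounded, then $[\Mc(h)]_T^{1/2}+|\Ac(h)|_\TV$ is at most a constant times the integrable variable $(1+X^*)\big((\Tr[M]_T)^{1/2}+|A|_\TV\big)+\Tr[X]_T$. By dominated convergence,
\begin{equation}\label{eq:MA}
\E\big[[\Mc(h^n)]_T^{1/2}+|\Ac(h^n)|_\TV\big]\to0\quad\mbox{if the $h^n$ are uniformly bounded and $h^n\to0$ in $\HH$.}
\end{equation}
Let $\Ac(h)^p$ be the dual predictable projection of $\Ac(h)$ on $\G$. For $f\in C_b^2$, It\^o's formula reads $f(X)=f(X_0)+\Mc(f)+\Ac(f)$. Hence $\langle f,\mu\rangle-\Ac(f)^p$ is a $\G$-martingale, and $\langle f,\mu\rangle$ is a $\G$-semimartingale.

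We call $h\in\HH$ and $k\in\KK$ \emph{elementary} if $h_s=\sum_\alpha H^\alpha_sf_\alpha$ and $k_s=\sum_{\alpha,\beta}K_s^{\alpha\beta}f_\alpha\otimes f_\beta$ for finitely many $f_\alpha\in C_b^2$, which we may take linearly independent. With $Y^\alpha:=\langle f_\alpha,\mu\rangle$, we then set
$$I(h):=\int_0^\cdot H_s\cdot\dd Y_s,\qquad\bar B(k):=\int_0^\cdot K_s:\dd[Y]_s,\qquad B(k):=\int_0^\cdot K_s:\dd[Y]^c_s.$$

\begin{lemma}\label{lem:dom}
Let $\Bc$ be a set of kernels, and $\mathsf p_\Bc(\nu):=\sup_{k\in\Bc}|\langle k,\nu^{\otimes2}\rangle|$. For every bounded elementary process $k$ with values in $\Bc$,
$$\E\Big[\frac{|\bar B(k)|_\TV}Z\Big]\le C\Nc(\Bc),\qquad\mbox{and}\qquad\E\Big[\frac1Z\sum_{s\le T}\mathsf p_\Bc(\Delta\mu_s)\Big]\le C\Nc(\Bc),$$
where $C=C_d(1+\|X\|^2)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a difference of two elements of $\Pc_2$. We apply \eqref{eq:calderon} to a kernel $k$ in both variables, integrate against $\nu^{\otimes2}$, move $P_r$ and $P_q$ onto the measures, and let $\eps\to0$. This gives
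$$|\langle k,\nu^{\otimes2}\rangle|\le\iint\sup\frac{|D_{r,q}k|}{w\otimes w}\ |\nu|_r|\nu|_q\ \ell(\dd r)\ell(\dd q).$$
As $2|\nu|_r|\nu|_q\le|\nu|_r^2+|\nu|_q^2$, Theorem \ref{thm:entropy} shows that, for every subdivision,
\begin{equation}\label{eq:discrete}
\E\Big[\frac1Z\sum_i\mathsf p_\Bc(\Delta_i\mu)\Big]\le C\Nc(\Bc).
\end{equation}
The map $(m,m')\mapsto\mathsf p_\Bc(m-m')$ is lower semicontinuous on $\Pc_2\times\Pc_2$. Hence $\sum_s\mathsf p_\Bc(\Delta\mu_s)\le\liminf\sum_i\mathsf p_\Bc(\Delta_i\mu)$ along the dyadic subdivisions, and Fatou's lemma gives the second bound.

For the first one, define a seminorm on matrices by $\mathsf n(\Gamma):=\sup|K:\Gamma|$, where $K$ runs over the bounded set of values of the coefficient process of $k$. Then $\mathsf n(\Delta_iY\Delta_iY^\intercal)\le\mathsf p_\Bc(\Delta_i\mu)$. Each increment of $[Y]$ is a limit in probability of sums of such matrices over finer subdivisions. By \eqref{eq:discrete} and Fatou's lemma, $\E[Z^{-1}\sum_i\mathsf n(\Delta_i[Y])]\le C\Nc(\Bc)$ for every subdivision. Along the dyadic subdivisions, $\sum_i\mathsf n(\Delta_i[Y])$ increases to $\int_0^T\mathsf n(\Gamma_s)\dd\Tr[Y]_s$, where $\Gamma:=\dd[Y]/\dd\Tr[Y]$. This integral dominates $|\bar B(k)|_\TV$.
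\end{proof}

\begin{theorem}\label{thm:int}
Let Assumption \ref{ass:setting} hold.

\noindent{\rm(i)} The maps $I$ and $B$ have unique linear extensions to $\HH$ and $\KK$ with the following properties. The process $I(h)$ is a $\G$-semimartingale, and $I(h^n)\to I(h)$ whenever $h^n\to h$ in $\HH$. The process $B(k)$ is continuous and $\G$-adapted with finite variation, and $|B(k^n)-B(k)|_\TV\to0$ in probability whenever $k^n\to k$ in $\KK$.

\noindent{\rm(ii)} If $h$ is bounded, then $I(h)-\Ac(h)^p$ is a $\G$-local martingale.

\noindent{\rm(iii)} We have $\sum_{s\le T}\mathsf p(\Delta\mu_s)<\infty$ a.s., where
$$\mathsf p(\nu):=\sup_{\|k\|_\Kc\le1}|\langle k,\nu^{\otimes2}\rangle|+\sup_{\|h\|_\Hc\le1}\langle h,\nu\rangle^2.$$

\noindent{\rm(iv)} In setting {\rm(B)}, for bounded $h$ and $k$,
\begin{equation}\label{eq:copy}
I_t(h)=\E^0\big[\Mc_t(h)+\Ac_t(h)\big],\qquad B_t(k)=\E^0\Big[\int_0^t\partial^2_{x\hat x}k_s(X_s,\hat X_s):\dd[X,\hat X]_s^c\Big].
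\end{equation}
\end{theorem}

We shall write $\int_0^t\langle h_s,\dd\mu_s\rangle:=I_t(h)$ and $\int_0^t\langle k_s,\dd[\mu]^c_s\rangle:=B_t(k)$.

\begin{proof}
\emph{Step 1. Uniqueness and localization.} The processes $R_{n,\eps}h$ and $R_{n,\eps}k$ are elementary. By Lemma \ref{lem:approx}(i), any extensions as in (i) must satisfy
\begin{equation}\label{eq:iterated}
I(h)=\lim_{\eps\to0}\lim_{n\to\infty}I(R_{n,\eps}h),\qquad B(k)=\lim_{\eps\to0}\lim_{n\to\infty}B(R_{n,\eps}k).
\end{equation}
So they are unique, and depend neither on the gauge nor on the setting. For existence and continuity, it suffices to consider uniformly bounded integrands. Indeed, we may multiply a sequence $h^n$ by the predictable process $\one_{\{\sup_n\|h_s^n\|_\Hc\le c\}}$. The integrals constructed below do not depend on $c'\ge c$ on the $\Gc_T$-measurable event $\{\sup_{n,s}\|h^n_s\|_\Hc\le c\}$, whose probability tends to $1$ as $c\to\infty$. The same applies to kernels.

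\smallskip\noindent\emph{Step 2. The map $B$ in setting {\rm(A)}.} Take $R_n$ and $\eta_n$ from Lemma \ref{lem:approx}(iii), and let $\|k_s\|_\Kc\le1$. By Lemma \ref{lem:dom},
$$\E\big[Z^{-1}|\bar B(R_nk)-\bar B(R_pk)|_\TV\big]\le C(\eta_n+\eta_p).$$
Hence $\bar B(R_nk)$ converges to an adapted finite variation process $\bar B(k)$, with
\begin{equation}\label{eq:rate}
\E\big[Z^{-1}|\bar B(R_pk)-\bar B(k)|_\TV\big]\le C\eta_p.
\end{equation}
If $k$ is elementary, Lemma \ref{lem:dom} gives \eqref{eq:rate} for the original $\bar B(k)$, so the two definitions agree. If $k^n\to k$ in $\KK$, then for fixed $p$ the finitely many coefficients of $R_pk^n$ converge pointwise and boundedly. Hence $|\bar B(R_pk^n)-\bar B(R_pk)|_\TV\to0$ a.s. Since \eqref{eq:rate} is uniform in $k$, we get $|\bar B(k^n)-\bar B(k)|_\TV\to0$ in probability. We define $B(k)$ as the continuous part of $\bar B(k)$. Statement (iii) follows from \eqref{eq:tensor} and Lemma \ref{lem:dom}, as the unit ball of $\Kc_b$ has size $\Nc\le\iint b\dd\ell\dd\ell<\infty$.

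\smallskip\noindent\emph{Step 3. The map $I$ in setting {\rm(A)}.} We claim that
\begin{equation}\label{eq:claim}
I(g^n)\to0\quad\mbox{if the $g^n$ are elementary, uniformly bounded, and $g^n\to0$ in $\HH$.}
\end{equation}
Write $I(g^n)=N^n+\Ac(g^n)^p$, where $N^n$ is a $\G$-local martingale. By \eqref{eq:MA}, $|\Ac(g^n)^p|_\TV\to0$ in $\LL^1$. By \eqref{eq:tensor}, $g^n\otimes g^n\to0$ in $\KK$, so Step 2 shows that $[I(g^n)]_T=\bar B_T(g^n\otimes g^n)\to0$ in probability. Therefore $[N^n]_T\to0$ in probability. Moreover,
\begin{equation}\label{eq:jumpN}
\sup_s|\Delta N^n_s|\le C\sup_s\langle v,\mu_s\rangle+|\Ac(g^n)^p|_\TV,
\end{equation}
and the right hand side is uniformly integrable. Let $\theta_n:=\inf\{t:[N^n]_t>1\}$. The variables $[N^n]^{1/2}_{\theta_n\wedge T}\le1+\sup_s|\Delta N_s^n|$ then tend to $0$ in $\LL^1$, and $\PP[\theta_n\le T]\to0$. This proves \eqref{eq:claim}.

For bounded $h$, we have $R_nh\to h$ in $\HH$ by Lemma \ref{lem:approx}(i). By \eqref{eq:claim}, the sequence $I(R_nh)$ is Cauchy. We call its limit $I(h)$; by \eqref{eq:claim} again, this extends the elementary integral. Let $h^n\to0$ in $\HH$ be uniformly bounded, and choose increasing indices $p_n$ such that $I(R_{p_n}h^n)-I(h^n)\to0$. Then $R_{p_n}h^n\to0$ in $\HH$ by Lemma \ref{lem:approx}(i), so that $I(h^n)\to0$ by \eqref{eq:claim}.

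Finally, the local martingales $I(R_nh)-\Ac(R_nh)^p$ converge to $I(h)-\Ac(h)^p$. By \eqref{eq:jumpN} and \eqref{eq:MA}, their jumps are dominated along a subsequence by a single integrable variable. The limit is thus a local martingale, which is (ii).

\smallskip\noindent\emph{Step 4. Setting {\rm(B)}.} We take \eqref{eq:copy} as a definition. By \eqref{eq:H}, both processes are $\G$-adapted, and $\E^0[\Mc(h)]$ is a $\G$-martingale. The operator $\E^0$ does not increase the expected supremum or the expected total variation of a process, and it preserves the continuity of a process of integrable variation. The continuity properties in (i) then follow from \eqref{eq:MA}, Davis' inequality and dominated convergence. Statement (ii) holds because $\E^0[\Ac(h)]$ is the optional projection of $\Ac(h)$.

It remains to check that \eqref{eq:copy} extends the elementary integrals. By linearity and a monotone class argument on the coefficients, it suffices to take $h=f$ and $k=f\otimes g$, with $f,g\in C_b^2$. The first identity is then It\^o's formula for $f(X)$. For the second one, conditional independence gives
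$$\sum_i\Delta_i\langle f,\mu\rangle\,\Delta_i\langle g,\mu\rangle=\E^0\Big[\sum_i\Delta_if(X)\,\Delta_ig(\hat X)\Big].$$
Each of the bounded processes $f(X)$ and $g(\hat X)$ is the sum of a square integrable martingale and a process of integrable variation. By integration by parts and dominated convergence, the sum on the right converges in $\LL^1$ as the mesh tends to $0$. Hence
\begin{equation}\label{eq:bracketcopy}
[\langle f,\mu\rangle,\langle g,\mu\rangle]_t=\E^0\big[[f(X),g(\hat X)]_t\big].
\end{equation}
Let $\Pi$ be the conditional law of the path of $X$ given $\Gc_T$. Almost surely, for all $s$, the measures $\mu_s$ and $\mu_{s-}$ are the laws of $\mathsf x_s$ and $\mathsf x_{s-}$ under $\Pi(\dd\mathsf x)$. Integrating first in $\hat{\mathsf x}$ and then in $\mathsf x$, we get
$$\iint\sum_{s\le t}\Delta f(\mathsf x_s)\Delta g(\hat{\mathsf x}_s)\,\Pi(\dd\hat{\mathsf x})\Pi(\dd\mathsf x)=\int\sum_{s\le t}\Delta f(\mathsf x_s)\langle g,\Delta\mu_s\rangle\,\Pi(\dd\mathsf x)=\sum_{s\le t}\langle f,\Delta\mu_s\rangle\langle g,\Delta\mu_s\rangle.$$
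Here each sum runs over a countable set which does not depend on the current variable of integration, and Fubini's theorem applies because $\int\sum_s|\Delta\mathsf x_s|^2\dd\Pi<\infty$. Subtracting this identity from \eqref{eq:bracketcopy} gives the second identity in \eqref{eq:copy}.

Finally, the mean value theorem yields
$$|\langle k,(\Delta\mu_s)^{\otimes2}\rangle|\le\|k\|_{\Kc_0}\int|\Delta\mathsf x_s|^2\dd\Pi,\qquad\langle h,\Delta\mu_s\rangle^2\le\|h\|^2_{\Hc_2}\,\E^0[(1+X^*)^2]\int|\Delta\mathsf x_s|^2\dd\Pi,$$
and (iii) follows.
\end{proof}

\section{It\^o--Wentzell's formula}\label{sec:IW}

Let $S$ be an arbitrary $\R^{d'}$-valued c\`adl\`ag $\G$-semimartingale. We consider a $\G$-adapted random field $U$ such that, for each $m\in\Pc_2$, almost surely,
\begin{equation}\label{eq:U}
U_t(m)=U_0(m)+\int_0^t\psi_s(m)\cdot\dd S_s,\qquad t\in[0,T].
\end{equation}
As is usual for this type of formula, see Kunita \cite{Ku}, regularity is imposed on a version of the field itself.

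\begin{assumption}\label{ass:IW}
The field $U$ and its coefficient $\psi=(\psi^i)_{i\le d'}$ satisfy:

\noindent{\rm(IW1)} for all $(t,\omega)$, the maps $U_t$ and $\psi^i_t$ are continuous on $\Pc_2$ and have derivatives $\delta_mU_t(m)\in\Hc$, $\delta_m\psi^i_t(m)\in\Hc$ and $\delta_m^2U_t(m)\in\Kc$, which are continuous in $m$ for bounded convergence;

\noindent{\rm(IW2)} for every compact $K\subset\Pc_2$ and every $i$, almost surely,
$$\sup_{t\le T,\ m\in K}\Big\{\|\delta_mU_t(m)\|_\Hc+\|\delta^2_mU_t(m)\|_\Kc+|\psi^i_t(m)|+\|\delta_m\psi^i_t(m)\|_\Hc\Big\}<\infty;$$

\noindent{\rm(IW3)} for all $(m,x,\hat x)$, the process $\psi(m)$ is $\G$-predictable and $\delta_m^2U(m,x,\hat x)$ is $\G$-progressive.
\end{assumption}

We set $U_{t-}:=U_t-\psi_t\cdot\Delta S_t$, which for each $m$ is indistinguishable from the left limit of $U(m)$. By our normalization,
$$\delta_mu(m,x)=\lim_{\lambda\searrow0}\frac1\lambda\big[u((1-\lambda)m+\lambda\delta_x)-u((1-\lambda)m+\lambda\delta_0)\big].$$
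So $\delta_mU_{t-}(m,x)$ and $\delta_m\psi_t(m,x)$ are predictable, and the integrands below belong to $\HH$ and $\KK$. Our main result is the following.

\begin{theorem}\label{thm:IW}
Let $X$ satisfy \eqref{eq:X}, and let Assumptions \ref{ass:setting} and \ref{ass:IW} hold. Set
$$J_s:=U_s(\mu_s)-U_s(\mu_{s-})-\langle\delta_mU_{s-}(\mu_{s-}),\Delta\mu_s\rangle.$$
Then $\sum_{s\le T}|J_s|<\infty$ a.s., the process $U_t(\mu_t)$ is a $\G$-semimartingale, and almost surely, for all $t\in[0,T]$:
\begin{equation}\label{eq:IW}
\begin{split}
U_t(\mu_t)-U_0(\mu_0)={}&\int_0^t\big\langle\delta_mU_{s-}(\mu_{s-}),\dd\mu_s\big\rangle+\frac12\int_0^t\big\langle\delta_m^2U_s(\mu_s),\dd[\mu]^c_s\big\rangle+\sum_{0<s\le t}J_s\\
&+\int_0^t\psi_s(\mu_{s-})\cdot\dd S_s+\sum_{i=1}^{d'}\Big[\int_0^\cdot\big\langle\delta_m\psi^i_s(\mu_{s-}),\dd\mu_s\big\rangle,\ S^i\Big]^c_t.
\end{split}
\end{equation}
\end{theorem}

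For $\psi=0$, the first line is It\^o's formula. Setting (A) places no restriction on $\G$, and Lemma \ref{lem:dini} gives two concrete ways to check the bound on $\delta^2_mU$. For instance, if $\delta_m^2U$ is normalized to vanish on $\{x=0\}\cup\{\hat x=0\}$, it suffices that $\partial^2_{x\hat x}\delta_m^2U_t(m)$ be bounded and H\"older continuous in $(x,\hat x)$, with a fixed exponent, uniformly on $[0,T]\times K$.

\begin{proof}
\emph{Step 1. A finite dimensional formula.} Let $Y$ be a $\G$-semimartingale with values in the simplex $\Sigma:=\{y\in\R_+^N:\sum_\alpha y_\alpha\le1\}$. Let $F_t(y)=F_0(y)+\int_0^tG_s(y)\cdot\dd S_s$ be an adapted field, where $G(y)$ is predictable and $\sup_t(\|F_t\|_{C^2(\Sigma)}+\|G_t\|_{C^1(\Sigma)})<\infty$ a.s. With $F_{t-}:=F_t-G_t\cdot\Delta S_t$, we claim that
\begin{equation}\label{eq:fd}
\begin{split}
F_t(Y_t)-F_0(Y_0)={}&\int_0^t\partial F_{s-}(Y_{s-})\cdot\dd Y_s+\frac12\int_0^t\partial^2F_s(Y_s):\dd[Y]^c_s\\
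&+\sum_{s\le t}\big\{F_s(Y_s)-F_s(Y_{s-})-\partial F_{s-}(Y_{s-})\cdot\Delta Y_s\big\}\\
&+\int_0^tG_s(Y_{s-})\cdot\dd S_s+\sum_i\int_0^t\partial G^i_s(Y_{s-})\cdot\dd[Y,S^i]^c_s.
\end{split}
\end{equation}
If $F_t(y)$ is the product of a real semimartingale and a fixed polynomial in $y$, this follows from It\^o's formula and integration by parts. By linearity, \eqref{eq:fd} holds when $F_t$ and $G_t$ are replaced by their Bernstein polynomials of degree $n$ on $\Sigma$, whose coefficients are the values of $F_t$ and $G_t$ at finitely many fixed points. The Bernstein operators are uniformly bounded on $C^1(\Sigma)$ and $C^2(\Sigma)$, and converge strongly to the identity in these spaces. So all the integrals converge by dominated convergence. The same is true of the sum, as its terms are bounded by a finite random constant times $|\Delta Y_s|^2+|\Delta S_s|^2$. This proves \eqref{eq:fd}.

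\smallskip\noindent\emph{Step 2. Finite rank fields.} For $R=R_{n,\eps}$ or $R=P_\eps$, the field $U^R_t(m):=U_t(R^*m)$ satisfies \eqref{eq:U} with coefficient $\psi_t^R(m):=\psi_t(R^*m)$. Its derivatives are
\begin{equation}\label{eq:UR}
\delta_mU^R_t(m)=R\,\delta_mU_t(R^*m),\quad\delta^2_mU^R_t(m)=R\,\delta^2_mU_t(R^*m),\quad\delta_m\psi^R_t(m)=R\,\delta_m\psi_t(R^*m).
\end{equation}
The first order ones are given here up to additive constants, which do not affect \eqref{eq:IW}.

Let $R=R_{n,\eps}$. Then $Rf=\sum_{\alpha=0}^N\langle f,\gamma_\alpha\rangle\chi^n_\alpha$ and $R^*m=\sum_{\alpha=0}^N\langle\chi^n_\alpha,m\rangle\gamma_\alpha$, where $\gamma_\alpha$ is the Gaussian law with mean $x_\alpha^n$ and covariance $\eps^2I_d$. Let $m(y):=\gamma_0+\sum_{\alpha\ge1}y_\alpha(\gamma_\alpha-\gamma_0)$. By (IW1) and (IW2), Step 1 applies to
$$F_t(y):=U_t(m(y)),\qquad G_t(y):=\psi_t(m(y)),\qquad Y^\alpha:=\langle\chi^n_\alpha,\mu\rangle,\quad1\le\alpha\le N.$$
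We have $\partial_\alpha F_t=\langle\delta_mU_t,\gamma_\alpha-\gamma_0\rangle$ and $\partial^2_{\alpha\beta}F_t=\langle\delta_m^2U_t,(\gamma_\alpha-\gamma_0)\otimes(\gamma_\beta-\gamma_0)\rangle$. Since $\sum_{\alpha=0}^N\langle\chi^n_\alpha,\mu\rangle=1$, formula \eqref{eq:fd} is, term by term, formula \eqref{eq:IW} for $U^R$.

\smallskip\noindent\emph{Step 3. Passage to the limit.} Fix $\eps$, and let $n\to\infty$ in formula \eqref{eq:IW} for $U^{R_{n,\eps}}$. By Lemma \ref{lem:approx}(ii), all the measures $R^*(\mu_{s-}+\lambda\Delta\mu_s)$, $\lambda\in[0,1]$, lie in the compact set $K_{CZ}$. Almost surely, (IW2) holds on all the sets $K_c$ simultaneously. By \eqref{eq:UR}, (IW1) and Lemma \ref{lem:approx}(i)--(ii), the integrands
$$\delta_mU^{R_{n,\eps}}_{s-}(\mu_{s-}),\qquad\delta_m\psi^{i,R_{n,\eps}}_s(\mu_{s-}),\qquad\delta_m^2U_s^{R_{n,\eps}}(\mu_s)$$
therefore converge in $\HH$, $\HH$ and $\KK$ to those of $U^{P_\eps}$. By Theorem \ref{thm:int}(i), their integrals converge. The covariation terms then converge by the Kunita--Watanabe inequality, and the integral against $S$ by dominated convergence.

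It remains to consider the jump terms $J^R_s$ of $U^R$. By Taylor's formula,
$$J_s^R=\int_0^1(1-\lambda)\big\langle\delta_m^2U^R_s(\mu_{s-}+\lambda\Delta\mu_s),(\Delta\mu_s)^{\otimes2}\big\rangle\dd\lambda+\big\langle\delta_m\psi^R_s(\mu_{s-}),\Delta\mu_s\big\rangle\cdot\Delta S_s.$$
Hence $|J_s^{R_{n,\eps}}|\le\Upsilon\,\big(\mathsf p(\Delta\mu_s)+|\Delta S_s|^2\big)$, for a finite random variable $\Upsilon$ which does not depend on $(n,s)$. This bound is summable by Theorem \ref{thm:int}(iii), and $J_s^{R_{n,\eps}}\to J_s^{P_\eps}$ for each $s$. Thus $\sum_s|J_s^{R_{n,\eps}}-J_s^{P_\eps}|\to0$ a.s.

The right hand side of the formula thus converges in probability, uniformly in $t$. Its left hand side converges for all $t$ by the continuity of $U_t$. This proves \eqref{eq:IW} for $U^{P_\eps}$. Finally, we let $\eps\to0$ along a sequence and repeat the argument of this step, now using the statements of Lemma \ref{lem:approx} on $P_\eps$.
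\end{proof}

\subsection{Examples}

\subsubsection{Common noise with arbitrary jumps}

In setting (B), every term of \eqref{eq:IW} can be expressed through $X$ and its copy. The conditional expectations below are defined by localization: the integrands are truncated as in Step 1 of the proof of Theorem \ref{thm:int}, and the continuous martingale part of $S$ is stopped so as to be bounded.

\begin{corollary}\label{cor:common}
Let Assumption \ref{ass:IW} hold in setting {\rm(B)}, and set $h_s:=\delta_mU_{s-}(\mu_{s-})$. Then, a.s.,
\begin{align*}
U_t(\mu_t)-U_0(\mu_0)={}&\int_0^t\psi_s(\mu_{s-})\cdot\dd S_s+\sum_{0<s\le t}J_s\\
&+\E^0\Big[\int_0^t\partial_xh_s(X_{s-})\cdot\dd X_s+\frac12\int_0^t\partial^2_xh_s(X_{s-}):\dd[X]_s^c\Big]\\
&+\E^0\Big[\sum_{0<s\le t}\big\{h_s(X_s)-h_s(X_{s-})-\partial_xh_s(X_{s-})\cdot\Delta X_s\big\}\Big]\\
&+\frac12\E^0\Big[\int_0^t\partial^2_{x\hat x}\delta_m^2U_s(\mu_s,X_s,\hat X_s):\dd[X,\hat X]^c_s\Big]\\
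&+\sum_i\E^0\Big[\int_0^t\partial_x\delta_m\psi^i_s(\mu_{s-},X_{s-})\cdot\dd[X,S^i]^c_s\Big].
\end{align*}
\end{corollary}

\begin{proof}
In view of \eqref{eq:copy}, only the last term needs an argument. Let $L$ be the continuous martingale part of $S^i$, stopped so as to be bounded. It is an $\F$-martingale by \eqref{eq:H}. We have to show that, for bounded $g\in\HH$,
$$[I(g),L]_t=\E^0\Big[\int_0^t\partial_xg_s(X_{s-})\cdot\dd[X,L]_s\Big].$$
For a fixed function of $C_b^2$, this is proved like \eqref{eq:bracketcopy}, with $L$ as the second process. It follows for elementary $g$, because the coefficients are $\Gc_T$-measurable. The general case follows from \eqref{eq:iterated} and dominated convergence, as $(1+X^*)(\Tr[X]_T)^{1/2}[L]_T^{1/2}$ is integrable once $[L]$ is also stopped.
\end{proof}

\begin{remark}\label{rem:copy}
Suppose only that \eqref{eq:H} holds, and that $\PP$ admits a regular conditional version $\PP_\omega$ given $\Gc_T$, as on the usual canonical spaces. Following the standard construction, see \cite{GZ}, we equip $\Omega^3$ with the measure $\PP(\dd\omega)\PP_\omega(\dd\omega')\PP_\omega(\dd\omega'')$ and the augmented product filtration. For bounded $\Fc_t$-measurable $\xi,\xi',\xi''$, the conditional expectation of $\xi(\omega)\xi'(\omega')\xi''(\omega'')$ given the first coordinate is $\xi\,\E[\xi'|\Gc_t]\E[\xi''|\Gc_t]$, which is $\Fc_t$-measurable. By symmetry, each of the three copies of $\F$ is compatible with the product filtration. Thus $X(\omega')$ and $X(\omega'')$ are semimartingales satisfying \eqref{eq:X}. Given the first coordinate they are i.i.d., with marginals $\mu_t$. Setting (B) therefore holds with the first copy of $\F$ in the role of $\G$. In particular, under \eqref{eq:H}, the field may be $\F$-adapted and driven by any $\F$-semimartingale.
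\end{remark}

When $X$ and $S$ are continuous, so is $\mu$, and Corollary \ref{cor:common} is the It\^o--Wentzell formula of \cite{FTT}. That paper assumes that $[M]_T\in\LL^2$, that the variation and the bracket of the driving processes are bounded, and that their coefficients are twice differentiable in $m$. None of this is needed here. On the other hand, the existence and continuity of the derivatives of $U$ are part of the statement of \cite{FTT}, whereas we assume them. Compared with \cite{GZ,LZ,TT}, the corollary covers for instance all processes driven with bounded coefficients by square integrable L\'evy processes, including those with jumps of infinite variation. We do not address the derivatives of higher polynomial growth which \cite{GZ} allows under higher moments.

\subsubsection{Brownian case: nonlinear filtering}

Let $(W,W^0)$ be an $\F$-Brownian motion, let $X_0\in\LL^2$, and consider the signal and the observation
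$$\dd X_t=\beta_t\dd t+\sigma_t\dd W_t+\sigma^0_t\dd W_t^0,\qquad\dd O_t=c_t\dd t+\dd W^0_t,\quad O_0=0,$$
with bounded $\F$-progressive coefficients. No Markov structure is assumed. Let $\G$ be the augmented filtration of $O$; condition \eqref{eq:H} fails in general. We denote by $\E_t$ the integration against a predictable version of the conditional law of $(X_t,\beta_t,\sigma_t,\sigma_t^0,c_t)$ given $\Gc_t$. The innovation $\bar W:=O-\int_0^\cdot\E_s[c_s]\dd s$ is a $\G$-Brownian motion. By the filtering equation \cite[Theorem 8.1]{LS}, we have $\dd\langle f,\mu_t\rangle=L_tf\dd t+\Lambda_tf\cdot\dd\bar W_t$ for $f\in C_b^2$, where
\begin{align*}
L_tf&:=\E_t\big[\beta_t\cdot\partial_xf(X_t)+\tfrac12(\sigma_t\sigma_t^\intercal+\sigma_t^0\sigma_t^{0\intercal}):\partial_x^2f(X_t)\big],\\
\Lambda_tf&:=\E_t\big[\sigma_t^{0\intercal}\partial_xf(X_t)+(c_t-\E_t[c_t])f(X_t)\big].
\end{align*}

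\begin{corollary}
Let $\dd U_t(m)=\phi_t(m)\dd t+\psi_t(m)\cdot\dd\bar W_t$. Suppose that Assumption \ref{ass:IW} holds with $\Hc=\Hc_1$, both for $\Kc=\Kc_b$ and for $\Kc=\Kc_0$, and that $\delta_m^2U$ vanishes on $\{x=0\}\cup\{\hat x=0\}$. Then, with all fields evaluated at $\mu_t$,
$$\dd\big(U_t(\mu_t)\big)=\Big(\phi_t+L_t\delta_mU_t+\sum_i\Lambda_t^i\delta_m\psi_t^i+\frac12\sum_i(\Lambda^i_t\otimes\Lambda^i_t)\delta_m^2U_t\Big)\dd t+\big(\psi_t+\Lambda_t\delta_mU_t\big)\cdot\dd\bar W_t.$$
\end{corollary}

\begin{proof}
We have $\Lambda_t1=0$ and $f(x)-f(0)=\int_0^1x\cdot\partial_xf(\lambda x)\dd\lambda$. Hence $\Lambda^i_tf=\int\partial_xf\cdot\dd\Phi^i_t$, for a vector measure $\Phi^i_t$ with total variation at most $C\langle v,\mu_t\rangle$. For elementary integrands, the filtering equation gives
$$I(h)=\int_0^\cdot L_sh_s\dd s+\Lambda_sh_s\cdot\dd\bar W_s,\qquad B(k)=\sum_i\int_0^\cdot\Big(\int\partial^2_{x\hat x}k_s:\dd(\Phi^i_s\otimes\Phi^i_s)\Big)\dd s.$$
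The right hand sides are continuous for bounded convergence in $\Hc_1$ and in $\Kc_0$. By \eqref{eq:iterated} and Lemma \ref{lem:approx}(i), these identities extend to the integrands of \eqref{eq:IW}. There are no jump terms, since $\mu$ is continuous.
\end{proof}

For $c=0$ the formula has the common noise form of \cite{RP,FTT}. For a deterministic $U$ and a Markov signal it has the form obtained in \cite{Ma}, and for constant $X$ the form obtained in \cite{CKLS}.

\section{Optimality of the Dini condition}\label{sec:sharp}

Let $d=1$. For an even function $\kappa\in C_b^2(\R)$, we set
$$k(x,\hat x):=\kappa(x-\hat x),\qquad u_\kappa(m):=\langle k,m^{\otimes2}\rangle.$$
All the derivatives of $u_\kappa$ which appear in \eqref{eq:old} are bounded and continuous. Suppose that $\kappa''$ has a modulus $\varpi$ with $\int_0^1\varpi(r)\frac{\dd r}r<\infty$. By Lemma \ref{lem:dini}(i) and Theorem \ref{thm:IW}, the process $u_\kappa(\mu)$ is then a semimartingale, for every $X$ satisfying \eqref{eq:X} and every $\G$. We now prove the converse.

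\begin{theorem}\label{thm:sharp}
Let $X$ be a standard Brownian motion. There is a subfiltration $\G$ of its augmented filtration with the following property. For every modulus $\varpi$ with $\int_0^1\varpi(r)\frac{\dd r}r=\infty$, there is an even periodic function $\kappa\in C^2(\R)$ such that $\kappa''$ has modulus $\varpi$, and $u_\kappa(\mu)$ is not a $\G$-semimartingale on $[0,T]$.
\end{theorem}

We use the nested random walks embedded in Brownian motion, which go back to Knight \cite{Kn}; see also Barlow \& Perkins \cite{BP} for their branching structure. The observer sees the times of the steps of all these walks, but not their directions.

\begin{proof}
We let $X$ run on $\R_+$. A dilation changes a modulus by at most a constant factor, so by Brownian scaling we may assume that $T=16$. For $l\ge0$, define the steps of level $l$ by
$$\tau^l_0:=0,\qquad\tau^l_{n+1}:=\inf\{t>\tau^l_n:|X_t-X_{\tau^l_n}|=2^{-l}\}.$$
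Let $N^l_t:=\max\{n:\tau^l_n\le t\}$, and let $X^l_t$ be the value of $X$ at time $\tau^l_{N^l_t}$. We take for $\G$ the usual augmentation of the filtration generated by $(N^l)_{l\ge0}$. The time $\tau:=\tau^0_1$ has mean $1$, so that $\PP[\tau>T]\le\frac1{16}$.

In Steps 1 to 3 we fix $j\ge1$, write $\tau_n:=\tau^j_n$, and define $n_*$ by $\tau_{n_*}=\tau$. Constants do not depend on $j$.

\smallskip\noindent\emph{Step 1. The conditional law at the times $\tau_n$.} Let $\xi_n:=2^j(X_{\tau_n}-X_{\tau_{n-1}})\in\{\pm1\}$. Changing the sign of the increments of $X$ on $[\tau_{n-1},\tau_n]$ preserves the Wiener measure and the processes $N^l$, $l\ge j$. It reverses $\xi_n$ and leaves the other signs unchanged. So the sequence $(\xi_n)$ is independent of $\mathcal T:=\sigma(N^l,l\ge j)$.

Let $\mathcal C_n:=\sigma(N^l_{\tau_p}:l<j,\ p\le n)\subset\sigma(\xi_1,\dots,\xi_n)$. On $\{s<\tau_{n+1}\}$, the paths of all the $N^l$ on $[0,s]$ are determined by $\mathcal C_n\vee\mathcal T$. Decomposing over the events $\{\tau_n<s<\tau_{n+1}\}$, $s$ rational, we get $\mathcal C_n\subset\Gc_{\tau_n}\subset\mathcal C_n\vee\mathcal T$ up to null sets. Hence the sequence $(\xi_p)$ has the same conditional law given $\Gc_{\tau_n}$ as given $\mathcal C_n$.

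For $n\le n_*$ we have $X_{\tau_n}=\sum_{l=0}^jz_l2^{-l}$, with digits $z_0:=X^0_{\tau_n}$ and $z_l:=2^l(X^l_{\tau_n}-X^{l-1}_{\tau_n})$ in $\{-1,0,1\}$. The vector $a(n):=(|z_l|)_{l\le j}$ is observed, since $|z_l|$ is the parity of $N^l_{\tau_n}$. For $n<n_*$ we have $z_0=0$, and the next sign $\xi$ acts on the digits by a carry rule which starts at level $j$: a digit $0$ becomes $\xi$; a digit $-\xi$ becomes $0$; a digit $\xi$ becomes $0$ and passes $\xi$ to the preceding level. The new information in $\mathcal C_{n+1}$ is the level $i$ at which the carry stops.

We claim that, given $\mathcal C_n$, the nonzero digits are independent uniform signs. Suppose that this holds at $n<n_*$, and let $l$ be the last index with $a_l(n)=0$. There are two possibilities.
\begin{itemize}
\item The carry stops at some $i\in\{l+1,\dots,j\}$, which means that $z_{i+1}=\dots=z_j=\xi=-z_i$. This has probability $p_i:=2^{i-j-1}$. The digits $z_i,\dots,z_j$ become $0$.
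\item The carry stops at $i=l$, which means that $z_{l+1}=\dots=z_j=\xi$. This has probability $p_l:=2^{l-j}$. The digits $z_{l+1},\dots,z_j$ become $0$, and $z_l$ becomes $\xi$.
\end{itemize}
In both cases, the event is independent of $\xi$ and of the digits of level less than $i$, taken together. The claim follows by induction. Thus $a(n)$ is a Markov chain in the filtration $(\Gc_{\tau_n})$, and
$$\mu_{\tau_n}=\nu_{a(n)}\ \ \mbox{for}\ n\le n_*,\qquad\mbox{where}\quad\nu_a:=\Lc\Big(\sum_la_ls_l2^{-l}\Big),$$
and the $s_l$ are independent uniform signs.

\smallskip\noindent\emph{Step 2. A necessary condition.} For a state $a$ with $a_0=0$, we set
$$\Gamma_j(a):=\E\big[\langle k,(\mu_{\tau_{n+1}}-\mu_{\tau_n})^{\otimes2}\rangle\,\big|\,a(n)=a,\ n<n_*\big],\qquad\Sigma_j:=2^j\sum_a|\Gamma_j(a)|.$$
We show that $\sup_j\Sigma_j<\infty$ if $Y:=u_\kappa(\mu)$ is a semimartingale on $[0,T]$.

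We first count the visits to $a$. A step of level $l-1$ consists of a geometric number, with mean $2$, of pairs of steps of level $l$. In each pair, one step starts from $a_l=0$ and the other from $a_l=1$. By the strong Markov property, a step of level $l$ contains on average $2^{j-l}$ steps of level $j$ which start from prescribed values of $(a_{l+1},\dots,a_j)$. In particular, each state is visited on average $2^j$ times before $n_*$, and $\E[n_*]=4^j$.

After a stopping time $n'<n_*$, the remaining path consists of the steps of level $j$ which complete the current step of level $j-1$, then of the steps of level $j-1$ which complete the current step of level $j-2$, and so on. At each level there are on average at most $4$ of them. So the conditional expected number of visits to $a$ during $[n',n_*)$ is at most $\sum_{l=1}^j4\cdot2^{j-l}\le4\cdot2^j$.

Suppose now that the bounded process $Y$ is a semimartingale on $[0,T]$. It is then special, and its predictable finite variation part has bounded jumps. Stopping this part when its variation becomes large, we find a $\G$-stopping time $\theta\le\tau\wedge T$ such that $\PP[\theta<\tau]\le\frac18$, and $|\E\int_0^\theta H\dd Y|\le C$ for all predictable $H$ with $|H|\le1$. Next,
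$$Y_{\tau_{n+1}}-Y_{\tau_n}=2\langle\kappa*\mu_{\tau_n},\mu_{\tau_{n+1}}-\mu_{\tau_n}\rangle+\langle k,(\mu_{\tau_{n+1}}-\mu_{\tau_n})^{\otimes2}\rangle.$$
Given $\Gc_{\tau_n}$, the first term has the same expectation as $2(\kappa*\mu_{\tau_n})(X_{\tau_{n+1}})-2(\kappa*\mu_{\tau_n})(X_{\tau_n})$. This expectation is at most $4^{-j}\sup|\kappa''|$ in absolute value. We take $H:=\operatorname{sign}\Gamma_j(a(n))$ on $(\tau_n,\tau_{n+1}]$. Completing the last step after $\theta$ changes the integral by at most $2\sup|\kappa|$. Hence $\E\sum_n\one_{\{\tau_n<\theta\}}|\Gamma_j(a(n))|\le C$. With $n':=\min\{n:\tau_n\ge\theta\}$, the two counts of visits give
$$\Sigma_j=\E\sum_{n<n_*}|\Gamma_j(a(n))|\le C+4\,\PP[\theta<\tau]\,\Sigma_j\le C+\tfrac12\Sigma_j.$$
Therefore $\Sigma_j\le2C$ for all $j$.

\smallskip\noindent\emph{Step 3. A lower bound on $\Sigma_j$.} Let the last zero of $a$ be at $l\ge1$, and write $a':=(a_1,\dots,a_{l-1})$. If the carry stops at $i$, the increment of $\mu$ is $\nu_{a'}*\beta_i$, where
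\begin{align*}
\beta_l&:=\Lc(s_l2^{-l})-\Lc\Big(\sum_{l<p\le j}s_p2^{-p}\Big),\\
\beta_i&:=\Lc\Big(\sum_{l<p<i}s_p2^{-p}\Big)*\Big(\delta_0-\Lc\Big(\sum_{i\le p\le j}s_p2^{-p}\Big)\Big),\qquad l<i\le j.
\end{align*}
These measures are symmetric with zero mass. Their distribution functions $F_i$ satisfy $\int F_i=0$ and
$$|F_i|\le2^{l+1-i}\,\one_{[-2^{-l},2^{-l}]}.$$
This is clear for $i=l$. For $i>l$, the first factor of $\beta_i$ has atoms of mass $2^{l+1-i}$ with spacing $2^{2-i}$, and the distribution function of the second factor is bounded by $1$ and vanishes outside $(-2^{1-i},2^{1-i})$.

Since $\beta_i*\beta_i=(F_i*F_i)''$, we obtain
$$\Gamma_j(a)=-2^{-j-l}\langle\kappa'',\nu_{a'}*\nu_{a'}*\zeta_{l,j}\rangle,\qquad\mbox{with}\quad\zeta_{l,j}:=-2^{j+l}\sum_{i=l}^jp_i\,F_i*F_i.$$
Let $e_l(x):=\cos(\pi2^lx)$. Then
\begin{equation}\label{eq:zeta}
|\zeta_{l,j}|\le2^{l+4}\,\one_{[-2^{1-l},2^{1-l}]},\qquad\int\zeta_{l,j}=0,\qquad\int e_l\,\zeta_{l,j}\ge\frac1{\pi^2}.
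\end{equation}
The first bound follows from $p_i\le2^{i-j}$ and $|F_i*F_i|\le2^{l+3-2i}$. For the last one, we compute
$$\int e_l\,\zeta_{l,j}=\frac{2^{j-l}}{\pi^2}\sum_ip_i\langle e_l,\beta_i\rangle^2\ge\frac{\langle e_l,\beta_l\rangle^2}{\pi^2},\qquad\langle e_l,\beta_l\rangle=-1-\prod_{l<p\le j}\cos(\pi2^{l-p})\le-1.$$
Let $(\mathsf d_i)_{i\in\mathbb Z}$ be i.i.d., equal to $-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. The average of $\nu_{a'}*\nu_{a'}$ over the $2^{l-1}$ values of $a'$ is $\sigma_l:=\Lc(\sum_{i=1}^{l-1}\mathsf d_i2^{1-i})$. Therefore
\begin{equation}\label{eq:lower}
2\Sigma_j\ge\sum_{l=1}^j\big|\langle\kappa'',\sigma_l*\zeta_{l,j}\rangle\big|.
\end{equation}

\smallskip\noindent\emph{Step 4. Separation of the scales.} We now show that the measures $\sigma_l*\zeta_{l,j}$ have nearly disjoint carriers when $l$ runs over a sparse progression. Let $y$ be uniform on $[-2,2]$ and independent of $(\mathsf d_i)$, and set $x_l:=\sum_{i=1}^{l-1}\mathsf d_i2^{1-i}+2^{-l}y$. By \eqref{eq:zeta},
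\begin{equation}\label{eq:domlaw}
|\sigma_l*\zeta_{l,j}|\le64\,\Lc(x_l).
\end{equation}
The sequence $\Xi_p:=\sum_{i\ge1}\mathsf d_{p+i}2^{-i}$, $p\in\mathbb Z$, is stationary and ergodic, and
$$\gamma:=\E[\cos(2\pi\Xi_0)]=\prod_{i\ge1}\frac{3+\cos(2\pi2^{-i})}4>0.$$
For $p\ge l$, we have $e_p(x_l)=\cos(\pi2^{p-l}y)$. For $0\le p<l$, we have $|e_p(x_l)-\cos(2\pi\Xi_p)|\le6\pi2^{p-l}$. Hence the functions $\Psi_n:=\sum_{p=0}^{n-1}(e_p-\gamma/2)$ satisfy
\begin{align*}
\Psi_l(x_l)-\Psi_{l+n}(x_l)&=\sum_{p=0}^{n-1}\Big(\frac\gamma2-\cos(\pi2^py)\Big),&&n\ge1,\\
\Psi_l(x_l)-\Psi_{l-n}(x_l)&\ge\sum_{p=1}^n\Big(\cos(2\pi\Xi_{l-p})-\frac\gamma2\Big)-6\pi,&&1\le n\le l.
\end{align*}
The right hand sides are defined for all $n\ge1$, and their laws as processes in $n$ do not depend on $l$. By the ergodic theorem, applied to the doubling map and to $\Xi$, both tend to $+\infty$ a.s. So there is an integer $L\ge1$ such that, for all $l\ge1$,
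\begin{equation}\label{eq:max}
\PP\big[\Psi_l(x_l)\ge\Psi_p(x_l)+1\ \mbox{for all}\ p\ge0\ \mbox{with}\ |p-l|\ge L\big]\ge1-\frac1{256\pi^2}.
\end{equation}
For $J\ge0$, let $\mathcal I_J$ be the set of multiples of $L$ in $[1,J]$, and define
$$g_J:=\sum_{l\in\mathcal I_J}\phi^J_l\,e_l,\qquad\phi^J_l:=\Big(1\wedge\min_{p\in\mathcal I_J\setminus\{l\}}(\Psi_l-\Psi_p)\Big)^+.$$
The sets $\{\phi_l^J>0\}$, $l\in\mathcal I_J$, are disjoint. So $g_J$ is even, $2$-periodic, bounded by $1$, and $C2^J$-Lipschitz, and $g_J=e_l$ on $\{\phi_l^J=1\}$. The measure $\sigma_l$ is carried by periods of $e_l$, so that $\langle e_l,\sigma_l*\zeta_{l,j}\rangle\ge\pi^{-2}$. By \eqref{eq:domlaw} and \eqref{eq:max}, replacing $e_l$ with $g_J$ costs at most $2\cdot64/(256\pi^2)$. For $l\le j$, we thus have
\begin{equation}\label{eq:gJ}
\langle g_J,\sigma_l*\zeta_{l,j}\rangle\ge\frac1{2\pi^2}\ \ \mbox{if}\ l\in\mathcal I_J,\qquad|\langle g_J,\sigma_l*\zeta_{l,j}\rangle|\le C2^{J-l}\ \ \mbox{if}\ l>J,
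\end{equation}
where the second bound follows from the Lipschitz property and \eqref{eq:zeta}.

\smallskip\noindent\emph{Step 5. Choice of $\kappa$.} Let $q_J$ be the slope of the chord of $\varpi$ on $[2^{-J-1},2^{-J}]$, with $q_{-1}:=0$. By concavity, $\alpha_J:=2^{-J}(q_J-q_{J-1})\ge0$. On $[0,1]$, the function $r\mapsto\sum_{J\ge0}\alpha_J(1\wedge2^Jr)$ is the piecewise linear interpolation of $\varpi$ at the points $2^{-l}$. Hence
$$\sum_J\alpha_J(1\wedge2^Jr)\le\varpi(r),\qquad\sum_J\alpha_J=\varpi(1),\qquad\sum_J(J+2)\alpha_J=\sum_{l\ge0}\varpi(2^{-l})=\infty.$$
The function $g:=\sum_J\alpha_Jg_J$ is thus even and $2$-periodic, with modulus $C\varpi$. Let $\kappa$ be an even $2$-periodic function with $\kappa''=g-\frac12\int_0^2g$. Constants do not contribute to \eqref{eq:lower}, so \eqref{eq:gJ} yields
$$2\Sigma_j\ge\sum_{l\in\mathcal I_j}\langle g,\sigma_l*\zeta_{l,j}\rangle\ge\sum_J\alpha_J\Big(\frac1{2\pi^2}\Big\lfloor\frac{J\wedge j}L\Big\rfloor-C\Big)\longrightarrow\infty\quad\mbox{as}\ j\to\infty.$$
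By Step 2, $u_\kappa(\mu)$ is not a semimartingale on $[0,T]$. It remains to divide $\kappa$ by a constant.
\end{proof}

Theorem \ref{thm:sharp} shows that criterion (i) of Lemma \ref{lem:dini} is exact. Criterion (ii) involves only the mixed derivative, and we do not know whether its logarithmic factor can be removed.

\section{Appendix: Proofs of Lemmas \ref{lem:dini} and \ref{lem:approx}}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:dini}]
By concavity, $\varpi(|a|)\le\varpi(r)(1+|a|/r)$. The derivatives of $\varphi_r$ have zero integral. So for a function $f$ with modulus $\varpi$,
\begin{equation}\label{eq:mod}
|\partial P_rf|\le C\varpi(r)/r,\qquad|\Lap P_rf|\le C\varpi(r)/r^2.
\end{equation}
By symmetry we only consider $r\le q$. In both cases, $\|k\|_v+\|D_{1,1}k\|_v\le C$.

(i) For $r<1$, we let the Laplacian in $x$ act on $k$. Then $D_{r,1}k$ is bounded. For $q<1$, we apply \eqref{eq:mod} in $\hat x$ to $\Lap_xk$, and get $|D_{r,q}k|\le C\varpi(q)/q^2$. We may thus take $b(r,q):=1+\varpi(r\vee q)/(r\vee q)^2$, which is integrable because $\int_0^1\varpi(q)\frac{\dd q}q<\infty$.

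(ii) For $q<1$, we have $D_{r,q}k=4\sum_{i,j}(\partial_i\varphi_r\otimes\partial_j\varphi_q)*\partial^2_{x_i\hat x_j}k$. By \eqref{eq:mod}, this is bounded by $C\varpi(r)/(rq)$. Moreover, $\partial_xk(x,\hat x)=\int_0^1\partial^2_{x\hat x}k(x,\lambda\hat x)\hat x\dd\lambda$ has modulus $|\hat x|\varpi$ in $x$, so that $\|D_{r,1}k\|_v\le C\varpi(r)/r$ for $r<1$. We may thus take $b(r,q):=1+\varpi(r\wedge q)/(rq)$, which is integrable under the stated condition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
For $n\ge2$, let $\mathsf B_n$ be the Bernstein operator on the cube $[-n,n]^d$, of degree $N:=n^4$ in each coordinate. We set
$$Q_nf:=(\mathsf B_nf)\circ\vartheta_n,\qquad\vartheta_n(x):=\big(n\tanh(x_i/n)\big)_i.$$
This operator has the required form, and its action on kernels is given by the same formula in dimension $2d$.

For $|\beta|\le4$, the usual formula for the derivatives of Bernstein polynomials reads $\partial^\beta\mathsf B_nf(y)=c_{n,\beta}\E[\partial^\beta f(y+\zeta^\beta)]$, with $0\le c_{n,\beta}\le1$ and $c_{n,\beta}\to1$. Here the $i$-th coordinate of $y+\zeta^\beta$ is $-n+\frac{2n}N(G_i+G_i')$, where $G_i$ is binomial with parameters $N-\beta_i$ and $\frac{y_i+n}{2n}$, and $G_i'$ is a sum of $\beta_i$ uniform variables on $[0,1]$. In particular, $y+\zeta^\beta$ lies in the cube, and $\|\zeta^\beta\|_{\LL^p}\le C_p/n$ for all $p$, uniformly in $y$.

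The map $\vartheta_n$ decreases the absolute value of each coordinate, and converges locally uniformly to the identity. Its derivatives of orders $2$ to $4$ are $O(1/n)$. By the chain rule, for $|\alpha|\le4$,
\begin{equation}\label{eq:Q}
\partial^\alpha Q_nf(x)=\sum_{\beta\le\alpha}c^n_{\alpha\beta}(x)\,\E\big[\partial^\beta f(\vartheta_n(x)+\zeta^\beta)\big].
\end{equation}
Here $|c^n_{\alpha\alpha}|\le1$, $c^n_{\alpha\alpha}\to1$ locally uniformly, and $|c^n_{\alpha\beta}|\le C/n$ for $\beta\ne\alpha$. Only those $\beta$ occur for which $\beta_i\ge1$ whenever $\alpha_i\ge1$.

(i) The statements on $P_\eps$ follow from $v(x+a)\le v(x)v(a)$, and from the fact that $P_\eps$ commutes with derivatives and with $D_{r,q}$.

The gradient of $h\in\Hc_p$ is at most $Cn\|h\|_{\Hc_p}$ on the cube. So \eqref{eq:Q} shows that the $Q_n$ are uniformly bounded on $\Hc_p$, and that $Q_nh_n\to h$ boundedly whenever $h_n\to h$ boundedly. This gives all the statements for $E=\Hc_p$.

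For a kernel $k$, the derivatives of $P_\eps k$ of order at most $5$ are bounded by $C_\eps\|k\|_v\,v\otimes v$. By \eqref{eq:Q}, the same holds for the derivatives of $R_{n,\eps}k$ of order at most $4$, uniformly in $n$. Hence $\|R_{n,\eps}k\|_{\Kc_b}\le C_\eps\|k\|_v$. For a mixed derivative $\partial^2_{x_i\hat x_j}$, only $\beta=\alpha$ occurs in \eqref{eq:Q}, which gives the bound on $\Kc_0$. If $k_n\to k$ boundedly, all the derivatives of $P_\eps k_n$ converge locally uniformly, and the convergence of $R_{n,\eps}k_n$ follows from \eqref{eq:Q}.

(ii) We have $R_{n,\eps}f(x)=\E[f(\vartheta_n(x)+\zeta^0+\eps G)]$, with $G$ standard Gaussian. Hence
$$\mathcal W_2^2(R_{n,\eps}^*m,P_\eps^*m)\le\int\E|\vartheta_n(x)+\zeta^0-x|^2m(\dd x)\longrightarrow0,\qquad\mathcal W_2^2(P^*_\eps m,m)\le d\eps^2.$$
The bound $P_\eps w^2\le Cw^2$ follows from $w(x+a)\le w(x)v(a)^2$. The same inequality gives $R_{n,\eps}w^2\le Cw^2\circ\vartheta_n$. This is at most $Cw^2$ when $w$ is a nondecreasing function of $|x|$. We include this monotonicity in the definition of a weight; it holds for the weight fixed in Section \ref{sec:int}.

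(iii) Let $\Bc$ be the unit ball of $\Kc_b$. The integrand which defines $\Nc(\{P_\eps k-k:k\in\Bc\})$ is at most $Cb(r,q)$. For fixed $(r,q)$, it is also at most $C_{r,q}\,\eps$, because the gradient of $D_{r,q}k$ is bounded by $C_{r,q}\,v\otimes v$. By dominated convergence,
$$\Nc(\{P_\eps k-k:k\in\Bc\})\longrightarrow0\quad\mbox{as}\ \eps\to0.$$
Now fix $\eps$. By \eqref{eq:Q}, the derivatives of $R_{n,\eps}k-P_\eps k$ of order at most $4$ are bounded by $C_\eps\,v\otimes v$, and tend to $0$ locally uniformly, uniformly in $k\in\Bc$. Since $(v\otimes v)/(w\otimes w)$ vanishes at infinity, their quotients by $w\otimes w$ tend to $0$ uniformly. For a smooth kernel $f$, and uniformly in $(r,q)$,
$$\sup\frac{|D_{r,q}f|}{w\otimes w}\le C\max_{|\alpha|\le4}\ \sup\frac{|\partial^\alpha f|}{w\otimes w}.$$
Hence $\Nc(\{R_{n,\eps}k-P_\eps k:k\in\Bc\})\to0$ as $n\to\infty$. It suffices to let $\eps_n$ tend to $0$ slowly enough.
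\end{proof}

\end{document}
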